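\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Il}{\mathcal{I}_\lambda}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Alt}{\mathcal{A}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ket}[1]{|#1\rangle}
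\DeclareMathOperator{\roof}{roof}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{The diagonal intersections of symplectic and orthogonal nilpotent classes and a problem of Kostant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A problem of Kostant, Kraft, De Concini and Procesi asks for the Weyl group module structure of the scheme-theoretic intersection of a nilpotent class closure with the diagonal matrices. We solve it for every nilpotent conjugacy class of the groups $Sp_{2n}$ and $O_m$. The inverse system of the intersection is generated by the Specht polynomials of the bipartitions that satisfy certain rank inequalities. From this we obtain the socle, a monomial basis, and a positive formula for all graded multiplicities in terms of standard bitableaux. As an application we settle a flatness conjecture of Hoang outside the very even case.
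\end{abstract}

\section{Introduction}

Let $C$ be a nilpotent conjugacy class in a complex reductive Lie algebra, and let $\h$ be a Cartan subalgebra. The scheme $\overline C\cap\h$ is supported at the origin, and its coordinate ring is a finite-dimensional graded representation of the Weyl group. Kostant's work \cite{Ko} shows that the regular class gives the coinvariant algebra. The problem of describing this representation for an arbitrary class is recorded by Tanisaki \cite{T}, who attributes it to Kostant, Kraft \cite{Kr}, De Concini and Procesi. For $GL_n$ it was solved by De Concini and Procesi \cite{DP}, who identified the ring with the cohomology of a Springer fiber. Tanisaki found simple generators for its ideal, and these were reduced by Biagioli, Faridi and Rosas \cite{BFR}.

For the other classical groups the answer has been known for special families. Tanisaki considered the symplectic classes whose Jordan blocks all have even size. Hoang \cite{H} corrected that argument, and also treated the special spherical orthogonal classes and certain orthogonal Richardson classes. Hoang, Krylov and Matvieievskyi \cite{HKM} showed that the comparison with Springer fibers, which is a case of Hikita's conjecture, fails in general. Even for a Richardson class the ring need not be the expected permutation representation.

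Here we determine the ring $R_\lambda=\C[\overline C_\lambda\cap\h]$ for every nilpotent class $C_\lambda$ of $Sp_{2n}$ and of $O_m$. The closure need not be normal, and the class need not be special or induced. The irreducible representations $S^\xi$ of the hyperoctahedral group are indexed by bipartitions $\xi$. We attach to each standard bitableau $\bt$ a degree and a second bipartition, its \emph{type}, neither of which depends on $\lambda$. Our main result, Theorem~\ref{t:main}, says that the graded multiplicity of $S^\xi$ in $R_\lambda$ is $\sum q^{\deg\bt}$. The sum runs over the standard bitableaux of shape $\xi$ whose type satisfies one linear inequality for each power of a matrix in $C_\lambda$.

A class of $O_m$ is a single class of $SO_m$ unless all its Jordan blocks have even size. In this \emph{very even} case it is a union of two classes of $SO_m$. Our results then describe the union, and we do not treat the two components separately.

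Our starting point is the device of \cite{BFR}: modulo the invariants, an elementary symmetric polynomial in some of the variables is a complete symmetric polynomial in the others. The equations that one can write down on $\overline C_\lambda$ restrict to complete symmetric polynomials. Invariant theory, applied to the construction of Kraft and Procesi \cite{KP}, bounds the ideal from above by elementary ones. The device shows that the two bounds agree. In their elementary form the generators also act on a Fock space, where they delete a window of an abacus. We compute the kernel of this deletion on Demazure modules, and this determines $R_\lambda$.

Section~\ref{s:tools} fixes the notation and the rank inequalities. Section~\ref{s:gens} gives a generating set for the ideal of $\overline C_\lambda\cap\h$. Section~\ref{s:windows} contains the result on Demazure modules, and Section~\ref{s:module} uses it to describe $R_\lambda$. In Section~\ref{s:families} we compare $R_\lambda$ with permutation representations and discuss Hoang's conjecture.

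\section{Basic tools}\label{s:tools}

Let $P=\C[x_1,\ldots,x_n]$ and $y_j=x_j^2$, and let $W$ be the group of signed permutations of the $x_j$. For $U\subseteq[n]=\{1,\ldots,n\}$ we put $x_U=\prod_{j\in U}x_j$ and $U^c=[n]\setminus U$. We write $e_r(U)$ and $h_r(U)$ for the elementary and complete symmetric polynomials in the \emph{squares} $y_j$, $j\in U$. Let $\E$ be the ideal generated by $e_1([n]),\ldots,e_n([n])$.

\begin{lemma}[Complementation, after {\cite[Proposition 2.2]{BFR}}]\label{l:comp}
For all $U$ and all $r\ge0$ we have $e_r(U^c)\equiv(-1)^rh_r(U)$ modulo $\E$.
\end{lemma}

\begin{proof}
Modulo $\E$ the series $\prod_{j\in U^c}(1+zy_j)$ and $\prod_{j\in U}(1+zy_j)$ are inverse to each other.
\end{proof}

Let $P^\vee=\C[X_1,\ldots,X_n]$, paired with $P$ by $\langle x^a,X^b\rangle=\delta_{ab}$. It is a $P$-module in which $x_j$ lowers the exponent of $X_j$ by one, or acts as zero if that exponent is $0$. The \emph{inverse system} of a homogeneous $W$-stable ideal $\I\supseteq\E$ is its orthogonal $\I^\perp\subseteq P^\vee$. It is dual to $P/\I$, and hence isomorphic to $P/\I$ as a graded $W$-module.

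A \emph{bipartition} $\xi=(\alpha,\beta)$ is a pair of partitions of total size $n$. A \emph{bitableau} $\bt$ of shape $\xi$ is a bijective filling of the two diagrams by $[n]$. It is \emph{standard} if its rows and columns increase. Its Specht polynomial is
\[
\Delta_\bt=\prod_{j\text{ in }\beta}X_j\ \prod_{j<k\text{ in one column}}(X_k^2-X_j^2).
\]
The $\Delta_\bt$ of shape $\xi$ span an irreducible $W$-module $S^\xi$, and each irreducible module arises once in this way. We put $H_\xi=P\cdot S^\xi\subseteq P^\vee$. The rescaling $X^a\mapsto X^a/a!$ turns our action into differentiation and multiplies $\Delta_\bt$ by a constant. So Steinberg's theorem on harmonic polynomials \cite{St} reads
\begin{equation}\label{e:harm}
\E^\perp=H_{(\emptyset,(1^n))}.
\end{equation}

\begin{definition}[The exponent filling]
Write $2k-2$ in each cell of row $k$ of $\alpha$, and $2k-1$ in each cell of row $k$ of $\beta$. Let $\nu_i(\xi)$ be the number of entries that are at least $i$. We write $\eta\le\xi$ if $\nu_i(\eta)\le\nu_i(\xi)$ for all $i$.
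\end{definition}

Let $V=\C^m$ carry a nondegenerate alternating or symmetric form, with $n=\lfloor m/2\rfloor\ge1$. Let $G$ be its isometry group and $\g$ the Lie algebra of $G$. Choose mutually orthogonal hyperbolic pairs $v_j,v_{-j}$ with $(v_j,v_{-j})=1$, and complete them by an orthogonal vector $v_0$ if $m$ is odd. A diagonal matrix $x\in\h$ acts by $xv_{\pm j}=\pm x_jv_{\pm j}$ and $xv_0=0$. Thus $\C[\h]=P$, and the normalizer of $\h$ in $G$ acts through $W$. The Weyl group of $SO_{2n}$ has index two in $W$, and its action is obtained by restriction.

Let $C_\lambda\subset\g$ be the nilpotent $G$-class with Jordan blocks of sizes $\lambda_1\ge\lambda_2\ge\cdots$. Let $\Il\subseteq P$ consist of the restrictions of the polynomials vanishing on $C_\lambda$, so that $R_\lambda=P/\Il$. For $A\in C_\lambda$ put
\[
d_i=\operatorname{rank}A^i=\sum_k\max(\lambda_k-i,0).
\]
We call $i\ge1$ a \emph{symmetric} or an \emph{alternating level} according to the symmetry of the form $(u,A^iv)$. The symmetric levels are the odd ones for $Sp_{2n}$ and the even ones for $O_m$.

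\begin{definition}[Admissible bipartitions]\label{d:adm}
A bipartition $\xi$ is \emph{$\lambda$-admissible} if
\[
2\nu_i(\xi)\le d_i\ \text{ at alternating levels},\qquad
\nu_i(\xi)+\nu_{i+1}(\xi)\le d_i\ \text{ at symmetric levels}.
\]
\end{definition}

\begin{example}\label{e:run}
Our running example is $\lambda=(4,1,1)$ for $Sp_6$, where $(d_1,d_2,d_3,d_4)=(3,2,1,0)$. Seven of the ten bipartitions of $3$ are admissible. The exceptions are $((1^3),\emptyset)$, $(\emptyset,(2,1))$ and $(\emptyset,(1^3))$. There are two maximal admissible bipartitions, $(\emptyset,(3))$ and $((1),(1,1))$.
\end{example}

\section{A generating set for $\Il$}\label{s:gens}

For $i\ge1$ and $d\ge0$ we define two ideals of $P$:
\begin{align*}
\Alt_i(d)&=\E+\big(x_U^i\,h_r(U)\ \big|\ 2r+2|U|>d\big),\\
\Sym_i(d)&=\E+\big(x_U^i\,x_T\,h_r(U)\ \big|\ T\subseteq U,\ 2r+|U|+|T|>d\big).
\end{align*}
Here $U\subseteq[n]$ and $r\ge0$. By Lemma~\ref{l:comp} we may replace $h_r(U)$ by $e_r(U^c)$ in both.

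We need the following construction. Put $\ell=\lambda_1$ and $V_0=V$. For $1\le i\le\ell$ let $V_i$ have dimension $d_i$ and carry a nondegenerate form with the symmetry of level $i$. Let $M=\bigoplus_{i=1}^\ell\Hom(V_{i-1},V_i)$. For $Z=(Z_i)\in M$ define adjoints by $(Z_iu,v)=(u,Z_i^*v)$, and put $\mu_i=Z_iZ_i^*-Z_{i+1}^*Z_{i+1}$ for $1\le i<\ell$.

\begin{theorem}[Kraft and Procesi {\cite[Theorem 5.3]{KP}}]\label{t:KP}
The entries of the $\mu_i$ generate a radical ideal of $\C[M]$, and $Z\mapsto Z_1^*Z_1$ maps its zero set onto $\overline C_\lambda$.
\end{theorem}

\begin{theorem}[Generators of $\Il$]\label{t:gens}
We have
\[
\Il=\sum_{i\text{ alternating}}\Alt_i(d_i)+\sum_{i\text{ symmetric}}\Sym_i(d_i).
\]
\end{theorem}

\begin{proof}
Denote the right side by $\I$.

\emph{Step 1: $\I\subseteq\Il$.} The characteristic polynomial gives $\E\subseteq\Il$. For vectors $u_a,u'_b\in V$ and $k\ge1$ consider
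\begin{equation}\label{e:det}
\det\big((u_a,A^i(1-zA^k)^{-1}u'_b)\big)_{1\le a,b\le s},
\end{equation}
a power series in $z$ with coefficients in $\C[\g]$. Suppose $A\in C_\lambda$. The form $(u,A^iv)$ descends to the $d_i$-dimensional space $V/\ker A^i$, on which $A$ induces a nilpotent operator $\bar A$. So \eqref{e:det} is a linear combination of $s$-minors of $(1-z\bar A^k)^{-1}$. Since $\det(1-z\bar A^k)=1$, these are $(d_i-s)$-minors of $1-z\bar A^k$, up to sign. Hence the coefficient of $z^r$ in \eqref{e:det} vanishes on $C_\lambda$ whenever $r>d_i-s$.

At an alternating level take $k=2$, and let both lists of vectors be $(v_{\pm j})_{j\in U}$. The matrix is alternating, and the coefficient of $z^r$ in its Pfaffian vanishes on $C_\lambda$ when $2r>d_i-2|U|$. On $\h$ this coefficient is $\pm x_U^ih_r(U)$.

At a symmetric level take $k=1$, choose signs $\sigma_j$, and let $u_j=v_{-\sigma_jj}$ and $u_j'=v_{\sigma_jj}$ for $j\in U$. On $\h$ the series \eqref{e:det} becomes
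\[
\pm\, x_U^i\prod_{j\in U}(1+z\sigma_jx_j)\sum_{r\ge0}h_r(U)z^{2r}.
\]
Drop the leading sign, multiply by $\prod_{j\in T}\sigma_j$, and average over $\sigma$. This shows that $x_U^ix_Th_r(U)\in\Il$ when $2r+|T|>d_i-|U|$.

\emph{Step 2: lifting the diagonal.} For $i\ge1$ embed $V_i$ as a nondegenerate subspace of a $2n$-dimensional space $\tilde V_i$ with the same symmetry and with a hyperbolic basis $v_{\pm j}$. This is possible since $d_i\le m-1\le2n$. Put $\tilde V_0=V$. Orthogonal decomposition embeds $M$ in the corresponding space $\tilde M$, on which $\mu_i$ is defined by the same formula. Consider the point $\zeta$ of $\tilde M$, with coordinates in $P$, given by
\[
Z_iv_j=v_j,\qquad Z_iv_{-j}=-x_jv_{-j},\qquad Z_1v_0=0.
\]
Consecutive forms have opposite symmetry, so $Z_i^*v_j=x_jv_j$ and $Z_i^*v_{-j}=v_{-j}$. Thus $Z_i^*Z_i$ and $Z_iZ_i^*$ both equal the diagonal operator $x$, and $\mu_i(\zeta)=0$.

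Let $F\in\C[\g]$ vanish on $C_\lambda$. By Theorem~\ref{t:KP} we can write $F(Z_1^*Z_1)=\sum_i\tr(\mu_iY_i)$ on $M$, with polynomial maps $Y_i:M\to\End V_i$. After averaging, the $Y_i$ are equivariant for the isometry groups of $V_1,\ldots,V_\ell$. By the first fundamental theorem \cite{We} they are built from contractions, so they extend equivariantly to $\tilde M$. Then
\[
\Phi=F(Z_1^*Z_1)-\sum_i\tr(\mu_iY_i)
\]
is an invariant on $\tilde M$ which vanishes on $M$, and $\Phi(\zeta)=F|_\h$. We must prove that $\Phi(\zeta)\in\I$.

The second fundamental theorem \cite{We} describes the invariant multilinear forms on $\tilde V_i$ that vanish on $V_i$. They are spanned by products of pairings with one \emph{special factor}. This factor is a determinant $\det((u_a,u'_b))$ of order $d_i+1$ at a symmetric level, and a Pfaffian $\operatorname{Pf}((u_a,u_b))$ of order $d_i+2$ at an alternating level. Apply this to the polarizations of $\Phi$, viewing $Z_k$ as a tensor in $\tilde V_{k-1}\otimes\tilde V_k$. It follows that $\Phi$ is a linear combination of complete contractions of copies of the $Z_k$ of the following kind. The slots in $V$ are paired with fixed vectors, some slots of one level $i$ enter a special factor, and the other slots are contracted in pairs.

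\emph{Step 3: evaluating a contraction at $\zeta$.} The pair contractions join the $Z_k$ into chains. A closed chain gives $\pm\tr x^k$ with $k\ge1$, which lies in $\E$. So we may assume that there is no closed chain. A chain with both ends in $V$ gives a factor in $P$. A chain from $V$ to the special factor feeds it a $P$-linear combination of the vectors $v_j$ and $x_j^iv_{-j}$. By linearity we may assume that it feeds one of these vectors. Finally, a chain with both ends in the special factor feeds it a tensor
\begin{equation}\label{e:theta}
\pm\sum_{j=1}^n x_j^k\,(v_j\otimes v_{-j}\pm v_{-j}\otimes v_j),\qquad k\ge1,
\end{equation}
which corresponds to the operator $\pm x^k$.

On basis vectors, the special factor vanishes unless $v_j$ and $v_{-j}$ occur equally often for every $j$. Each can occur at most twice in a determinant and at most once in a Pfaffian. Let $U$ be the set of indices $j$ that occur among the single vectors. In a nonzero term, each $j\in U$ receives from them one or two pairs $v_j,x_j^iv_{-j}$.

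Expand the tensors \eqref{e:theta}, and group the terms according to which tensors are assigned to which elements of $U$. Fix one group. Let $s$ be the number of remaining tensors, which are summed over $U^c$. Let $T\subseteq U$ be the set of indices that fill four slots. The group is a multiple of $x_U^ix_Tf$, where $f$ is the polynomial in the variables of $U^c$ produced by the remaining tensors. Counting slots gives
\[
|U|+|T|+s=d_i+1\ \text{ (determinant)},\qquad
T=\emptyset,\ \ 2|U|+2s=d_i+2\ \text{ (Pfaffian)}.
\]
Signed permutations of $U^c$ are induced by isometries of $\tilde V_i$, so $f$ is symmetric in the $y_j$, $j\in U^c$. Every monomial of $f$ involves at least $s/2$ variables in the first case, and at least $s$ in the second. A monomial symmetric polynomial with $p$ parts lies in the ideal generated by the $e_r$ with $r\ge p$. Therefore the group lies in the ideal generated by the $x_U^ix_Te_r(U^c)$ with $2r\ge s$, respectively $r\ge s$. These belong to $\I$ by Lemma~\ref{l:comp}.
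\end{proof}

\begin{example}\label{e:run2}
For $\lambda=(4,1,1)$ the ideal $\Il$ is generated by $y_1+y_2+y_3$, all products $y_jy_k$, and the monomials $x_jx_ky_l$ with $j,k,l$ distinct. Sorting the monomials by their set of odd exponents gives $\dim R_\lambda=3+3\cdot3+3\cdot2+1=19$.
\end{example}

\section{Deleting a window from a Demazure module}\label{s:windows}

Put $N=2n$. A \emph{configuration} is a set $J\subset\Z$ that is bounded above and contains all sufficiently negative integers. Its elements are \emph{beads}, and the residue classes modulo $N$ are \emph{runners}. Let $n_p(J)=|J\cap[p,\infty)|$. The \emph{charge} of $J$ is $n_p(J)+p$ for $p\ll0$. For configurations of equal charge, $J\le J'$ means that $n_p(J)\le n_p(J')$ for all $p$. We call $J$ a \emph{core} if $J-N\subseteq J$, and \emph{$N$-bounded} if consecutive beads differ by at most $N$.

The Fock space $\F$ has the basis $\ket J=w_{j_1}\wedge w_{j_2}\wedge\cdots$, where $J=\{j_1>j_2>\cdots\}$. For $p\ne q$ let $E_{pq}$ be the derivation that sends $w_{q+kN}$ to $w_{p+kN}$ for all $k$ and kills the other $w_j$. Let $\n$ be the Lie algebra spanned by the $E_{pq}$ with $p<q$. It is the direct sum of the positive nilpotent part of $\widehat{\mathfrak{sl}}_N$ and the span of the central elements $\pi_k=\sum_{p=0}^{N-1}E_{p,p+kN}$, $k\ge1$. The vectors $\ket K$, for $K$ a core, are the extremal vectors of the fundamental representations, and the $\pi_k$ kill them. Thus $\D(K)=U(\n)\ket K$ is a Demazure module. We quote two results on these modules.

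\begin{theorem}[Joseph, Polo, Mathieu; see {\cite[Theorem 1]{FL}}]\label{t:pres}
Let $K$ be a core, and let $m_{pq}(K)$ be the number of integers $k$ with $q+kN\in K$ and $p+kN\notin K$. The annihilator of $\ket K$ in $U(\n)$ is the left ideal generated by the elements $E_{pq}^{\,m_{pq}(K)+1}$, $p<q$.
\end{theorem}

\begin{definition}[The roof {\cite{KLMW}}]
Let $J$ be $N$-bounded and not a core. Let $p$ be the largest bead with $p-N\notin J$. Let $q$ be the least integer such that $q>p$, $q\notin J$, $q-N\in J$ and $q\not\equiv p\pmod N$. Move the bead $p$ to $q$. Repeating this move ends in a core, denoted $\roof(J)$. A core is its own roof.
\end{definition}

The crystal operators of color $c$ act on $N$-bounded configurations by the usual bracketing rule. Read the beads in increasing order, and match those congruent to $c$ with later ones congruent to $c+1$, as parentheses. One operator raises the lowest unmatched bead of the first kind by $1$. The other lowers the highest unmatched bead of the second kind by $1$.

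\begin{theorem}[Kreiman, Lakshmibai, Magyar and Weyman {\cite[Section 1]{KLMW}}]\label{t:KLMW}
There are vectors $\bv_J\in\F$, indexed by the $N$-bounded configurations, with the following properties.
\begin{enumerate}
\item They are triangular with respect to the $\ket J$ in a lexicographic order, and the coefficient of $\ket J$ in $\bv_J$ is nonzero.
\item For every core $K$, the $\bv_J$ with $\roof(J)\le K$ form a basis of $\D(K)$.
\item The set $\{J\mid\roof(J)\le K\}$ is the Demazure crystal of $K$.
\end{enumerate}
\end{theorem}

By \cite{Ka}, the set in Part 3 is stable under both operators of color $c$ whenever $E_{c+1,c}\ket K=0$.

We now introduce the operators that will correspond to the generators of $\Il$. Let $\iota_a$ be the contraction that removes the bead $a$. For a finite set $B$ let $\iota_B$ be the product of the $\iota_a$, $a\in B$, in increasing order. Let $\sigma_r$ be the operator that replaces $w_j$ by $w_{j-N}$ in $r$ distinct factors, summed over all choices. By Newton's identities $\sigma_r$ is a polynomial in the $\pi_k$, so it commutes with $\n$. Put
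\[
\varphi_{B,r}=\sigma_r\,\iota_B.
\]
The commutator $[\iota_a,E_{pq}]$ is $\iota_{a+q-p}$ if $a\equiv p\pmod N$, and is zero otherwise. Hence, for $p<q$,
\begin{equation}\label{e:comm}
[\varphi_{B,r},E_{pq}]=\sum\pm\,\varphi_{B',r},
\end{equation}
where each $B'$ is obtained from $B$ by increasing one element.

\begin{lemma}[Vanishing]\label{l:van}
Let $K$ be a core and $p\in\Z$. If $B\subset[p-N,\infty)$ and $|B\cap[p,\infty)|+r>n_p(K)$, then $\varphi_{B,r}$ kills $\D(K)$.
\end{lemma}

\begin{proof}
The hypotheses persist when an element of $B$ is increased. By \eqref{e:comm}, the common kernel of all these operators is $\n$-stable. So it is enough to show that they kill $\ket K$.

Suppose that $\varphi_{B,r}\ket K$ has a nonzero term. Then $B\subseteq K$. On each runner, the lowest bead moved by $\sigma_r$ lands in a place that is vacant in $K\setminus B$. Since $K$ is a core, this place belongs to $B$. Hence all $r$ moved beads lie in $(K\setminus B)\cap[p,\infty)$, contrary to the inequality.
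\end{proof}

Fix a charge and an integer $s$, and call $[s,s+N)$ the \emph{window}. The \emph{window vector} of a core $K$ of that charge is
\[
\omega(K)=(n_s(K),n_{s+1}(K),\ldots,n_{s+N}(K)).
\]
We order these vectors componentwise. A window vector $\omega$ determines the set $B=K\cap[s,s+N)$ and the number $r=n_{s+N}(K)$, and we put $\varphi_\omega=\varphi_{B,r}$. Let $\D_{\le\omega}$ and $\D_{<\omega}$ be the sums of the $\D(K)$ with $\omega(K)\le\omega$ and $\omega(K)<\omega$, respectively.

\begin{proposition}[Deleting a window]\label{p:window}
Let $\omega$ be a window vector.
\begin{enumerate}
\item The operator $\varphi_\omega$ kills $\D(K)$ unless $\omega(K)\ge\omega$.
\item The kernel of $\varphi_\omega$ on $\D_{\le\omega}$ is exactly $\D_{<\omega}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $s\le p\le s+N$, the entry of $\omega$ at $p$ is $|B\cap[p,\infty)|+r$. So Part 1 follows from Lemma~\ref{l:van}. If $B'$ is obtained by increasing $a\in B$, the same lemma with $p=a+1$ shows that $\varphi_{B',r}$ kills $\D_{\le\omega}$. By \eqref{e:comm}, $\varphi_\omega$ therefore induces a homomorphism of $\n$-modules
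\[
\bar\varphi:\ Q=\D_{\le\omega}/\D_{<\omega}\longrightarrow\F.
\]
We must show that it is injective.

First we show that there is a greatest core $K$ with window vector $\omega$. In any such core the $r$ beads above the window lie on runners that meet $B$. The $k$-th lowest of them is at most $\max B+kN$, with equality for all $k$ if they all lie on the runner of $\max B$. The vacant places below the window lie on runners that miss $B$, and the charge fixes their number. If $b$ is the least vacant place in the window, the $k$-th highest of them is at least $b-kN$. Equality holds for all $k$ if they all lie on the runner of $b$. Making both extreme choices gives $K$. By Theorem~\ref{t:KLMW}, the class $v$ of $\ket K$ generates $Q$.

As in the proof of Lemma~\ref{l:van}, the only nonzero term of $\varphi_\omega\ket K$ moves all the beads above the window. So $\bar\varphi(v)=\pm\ket{K'}$, where the core $K'$ is obtained from $K$ by removing the top bead of each runner that meets $B$. We claim that
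\begin{equation}\label{e:rel}
E_{pq}^{\,m_{pq}(K')+1}v=0\qquad\text{for all }p<q.
\end{equation}
This is clear if $m_{pq}(K')\ge m_{pq}(K)$. Otherwise the runner of $q$ meets $B$, the runner of $p$ does not, and $m_{pq}(K')+1=m_{pq}(K)$. In that case $E_{pq}^{\,m_{pq}(K)}\ket K$ is a multiple of $\ket L$, where $L\le K$ is the core obtained by making all the possible moves. If $\omega(L)=\omega$, then the runner of $p$ still has no bead in $[s,\infty)$, while the runner of $q$ has lost one. This gives $n_s(L)<n_s(K)$, a contradiction. So $\omega(L)<\omega$, which proves \eqref{e:rel}.

By Theorem~\ref{t:pres} there is now a surjection $\D(K')\to Q$ sending $\ket{K'}$ to $v$. Its composite with $\bar\varphi$ is the inclusion of $\D(K')$ in $\F$, up to sign. Hence $\bar\varphi$ is injective.
\end{proof}

\section{A combinatorial description of the $W$-module $R_\lambda$}\label{s:module}

Call a configuration \emph{positive} if it consists of all the negative integers and of $n$ further beads $0\le p_1<\cdots<p_n$. Its \emph{degree} is $\sum_k\lfloor p_k/n\rfloor$. Let $E=\C^n$ have basis $\epsilon_1,\ldots,\epsilon_n$, and identify $w_{an+j-1}$ with $\epsilon_j\otimes X^a$. The positive configurations then span $\F^+=\bigwedge^n(E\otimes\C[X])$. The monoid $\End E\times\End E$ acts on $\F^+$, with the first factor acting on the even powers of $X$ and the second on the odd powers.

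Define $\Theta:E^{\otimes n}\otimes P^\vee\to\F^+$ by
\[
\Theta(u_1\otimes\cdots\otimes u_n\otimes X^a)=(u_1\otimes X^{a_1})\wedge\cdots\wedge(u_n\otimes X^{a_n}).
\]
Taking $u_j=\epsilon_j$ embeds $P^\vee$ in $\F^+$ as the span of the $\ket J$ for which $p_1,\ldots,p_n$ are distinct modulo $n$. This is a sum of weight spaces of $GL(E)\times GL(E)$. Let $\pr$ be the projection onto it along the other weight spaces. For a $W$-submodule $H\subseteq P^\vee$ put $\widehat H=\Theta(E^{\otimes n}\otimes H)$, so that $\pr\widehat H=H$. By Schur--Weyl duality, each copy of $S^{(\alpha,\beta)}$ in $H$ contributes to $\widehat H$ one irreducible $GL(E)\times GL(E)$-module. Its highest weight is the pair of conjugate partitions $(\alpha',\beta')$.

The \emph{shape} of a positive core $K$ is the following bipartition $\xi=(\alpha,\beta)$. The column lengths of $\alpha$ are the numbers of nonnegative beads on the runners $0,\ldots,n-1$, and those of $\beta$ are the numbers on the runners $n,\ldots,2n-1$. Thus $n_{in}(K)=\nu_i(\xi)$. Let $K_\xi$ be the core of shape $\xi$ in which these numbers weakly increase along each of the two groups of runners. Its beads occupy the highest places of each block $[in,(i+1)n)$, so
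\[
n_{(i+1)n-u}(K_\xi)=\min(\nu_i(\xi),\,\nu_{i+1}(\xi)+u)\qquad(0\le u\le n).
\]
It follows that a core $K$ of charge $n$ satisfies
\begin{equation}\label{e:order}
K\le K_\xi\iff K\text{ is positive and its shape is at most }\xi.
\end{equation}

\begin{lemma}\label{l:dem}
We have $\widehat H_\xi=\D(K_\xi)$. In particular, $H_\eta\subseteq H_\xi$ when $\eta\le\xi$.
\end{lemma}

\begin{proof}
For $p<q$, the operator $E_{pq}$ acts on $E\otimes\C[X]$ as a tensor product. On $E$ it is a matrix unit. On $\C[X]$ it keeps the powers of one parity and lowers their exponents by a fixed $k\ge0$. Since $H_\xi$ is stable under $P$ and $W$, the space $\widehat H_\xi$ is $\n$-stable. Take any bitableau $\bt$ of shape $\xi$, and match its columns with the corresponding runners of $K_\xi$. Put $u_j=\epsilon_c$ if the runner of the column containing $j$ is congruent to $c-1$ modulo $n$. Then $\Theta(u_1\otimes\cdots\otimes u_n\otimes\Delta_\bt)$ is a nonzero multiple of $\ket{K_\xi}$. Hence $\D(K_\xi)\subseteq\widehat H_\xi$.

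Conversely, $\n+(\mathfrak{gl}(E)\times\mathfrak{gl}(E))$ is a Lie algebra of operators on $\F^+$. It is the sum of $\n$ and a subalgebra spanned by diagonal operators and by operators that raise a bead inside its block. This subalgebra preserves the line of $\ket{K_\xi}$. By the Poincar\'e--Birkhoff--Witt theorem, $\D(K_\xi)$ is stable under $GL(E)\times GL(E)$, and hence under $\pr$ and $\End E\times\End E$.

For each column of $\bt$, send its vector $\epsilon_c$, in the appropriate factor, to the sum of the $\epsilon_j$ with $j$ in that column. Applying this endomorphism and then $\pr$ to $\ket{K_\xi}$ gives $\pm\Delta_\bt$. Moreover, $x_j$ acts on $P^\vee$ as $E_{j-1,n+j-1}+E_{n+j-1,2n+j-1}$. So $H_\xi\subseteq\D(K_\xi)$, and the diagonal action of $\End E$ gives $\widehat H_\xi\subseteq\D(K_\xi)$. The last assertion follows from \eqref{e:order}.
\end{proof}

\begin{theorem}[The inverse system]\label{t:inverse}
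Let $\I$ be the sum of any nonempty family of ideals $\Alt_i(d)$ and $\Sym_i(d)$. Then $\I^\perp=\sum H_\xi$, summed over the $\xi$ that satisfy $2\nu_i(\xi)\le d$ for each $\Alt_i(d)$ in the family and $\nu_i(\xi)+\nu_{i+1}(\xi)\le d$ for each $\Sym_i(d)$ in the family. In particular,
\[
\Il^\perp=\sum_{\xi\ \lambda\text{-admissible}}H_\xi.
\]
\end{theorem}

\begin{proof}
Given $i$ and $T\subseteq U$, put
\begin{equation}\label{e:B}
B=\{in+j-1\mid j\in U\setminus T\}\cup\{(i+1)n+j-1\mid j\in T\}.
\end{equation}
For $f\in P^\vee$, the operator $\iota_B$ extracts the terms whose exponents in $U$ are those of $x_U^ix_T$, and $\sigma_r$ then acts as $e_r(U^c)$. So, apart from zeros and signs, the coordinates of $\varphi_{B,r}f$ are the numbers
\begin{equation}\label{e:pair}
\langle\, x^c\,x_U^i\,x_T\,e_r(U^c),\ f\,\rangle,
\end{equation}
where $x^c$ runs over the monomials in the variables of $U^c$. A subset $B$ of $[in,in+N)$ that is not of the form \eqref{e:B} has two elements congruent modulo $n$, and then $\varphi_{B,r}f=0$.

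Suppose that $\xi$ satisfies the inequalities. Since $H_\xi$ is a $P$-module, it lies in $\I^\perp$ once it is orthogonal to the generators of $\I$. We take these in their elementary form, and apply Lemma~\ref{l:van} to $K_\xi$. For the generators of $\E$ take $B=\emptyset$ and $p$ large. Every other generator has $|U|+r>\nu_i(\xi)$ or $|T|+r>\nu_{i+1}(\xi)$, and we take $p=in$ or $p=(i+1)n$ accordingly. By \eqref{e:pair} and Lemma~\ref{l:dem} we get $H_\xi\subseteq\I^\perp$.

Conversely, let $f\in\I^\perp$. By \eqref{e:harm}, Lemma~\ref{l:dem} and Theorem~\ref{t:KLMW}, we can write $f=\sum c_J\bv_J$ with all $c_J\ne0$ and all the roofs positive. Suppose that the shape of one of these roofs violates the inequality of a member $\Alt_i(d)$ or $\Sym_i(d)$ of the family. Use the window with $s=in$. Among the window vectors of the roofs that occur and violate this inequality, choose a maximal one, $\omega$. The numbers $\nu_i$ and $\nu_{i+1}$ are entries of the window vector, so $\omega$ is maximal among the window vectors of all the roofs that occur.

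Let $f_\omega$ be the sum of the terms with $\omega(\roof J)=\omega$. By Theorem~\ref{t:KLMW} it lies in $\D_{\le\omega}$ but not in $\D_{<\omega}$. Proposition~\ref{p:window} gives
\[
\varphi_\omega f=\varphi_\omega f_\omega\ne0.
\]
Therefore $\varphi_\omega=\varphi_{B,r}$ with $B$ as in \eqref{e:B}, where $|U|+r=\nu_i$ and $|T|+r=\nu_{i+1}$. Since the inequality is violated, $x_U^ix_Te_r(U^c)$ belongs to $\I$. Then all the numbers \eqref{e:pair} vanish, a contradiction.

So $f$ lies in the sum of the $\widehat H_\xi$ with $\xi$ satisfying the inequalities, and we apply $\pr$. The statement about $\Il$ follows from Theorem~\ref{t:gens}.
\end{proof}

\begin{corollary}[The socle]\label{c:socle}
The socle of $R_\lambda$ is $\bigoplus S^\xi$, summed over the maximal $\lambda$-admissible bipartitions. The degree of $S^\xi$ is the sum of the entries of its exponent filling.
\end{corollary}

\begin{proof}
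The socle is dual to the space of minimal generators of $\Il^\perp$. By Theorem~\ref{t:inverse} and Lemma~\ref{l:dem}, that space is a quotient of the stated sum, whose terms are pairwise nonisomorphic. If the term $S^\xi$ were lost, then $\D(K_\xi)$ would lie in the sum of the $\D(K_\eta)$ for the other maximal $\eta$. But this sum does not contain $\bv_{K_\xi}$, by Theorem~\ref{t:KLMW} and \eqref{e:order}.
\end{proof}

\begin{definition}[The reading process]
The \emph{type} of a positive $N$-bounded configuration is the shape of its roof. Let $\bt$ be a standard bitableau of shape $(\alpha,\beta)$. Its \emph{word} $\rho_1\cdots\rho_n$ has $\rho_k=c-1$ if $k$ is in column $c$ of $\alpha$, and $\rho_k=n+c-1$ if $k$ is in column $c$ of $\beta$. Put $p_0=-1$, and let $p_k$ be the least integer greater than $p_{k-1}$ that is congruent to $\rho_k$ modulo $2n$. The \emph{degree} and the \emph{type} of $\bt$ are those of $\Z_{<0}\cup\{p_1,\ldots,p_n\}$.
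\end{definition}

\begin{theorem}[Graded multiplicities and a monomial basis]\label{t:main}
Let $C_\lambda$ be any nilpotent class of $Sp_{2n}$, $O_{2n}$ or $O_{2n+1}$.
\begin{enumerate}
\item The multiplicity of $S^\xi$ in the degree $k$ part of $R_\lambda$ is the number of standard bitableaux of shape $\xi$ and degree $k$ whose type is $\lambda$-admissible.
\item A basis of $R_\lambda$ is given by the monomials $x^a$ for which the configuration $\Z_{<0}\cup\{na_j+j-1\mid j\in[n]\}$ is $N$-bounded and of $\lambda$-admissible type.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H=\Il^\perp$, and let $\mathcal B$ be the set of positive $N$-bounded configurations of admissible type. An $N$-bounded configuration is positive if and only if its roof is, and the admissible bipartitions form an order ideal. By \eqref{e:order}, $\mathcal B$ is the union of the Demazure crystals of the $K_\eta$ with $\eta$ admissible. By Theorem~\ref{t:inverse} and Lemma~\ref{l:dem}, the $\bv_J$ with $J\in\mathcal B$ form a basis of $\widehat H$. By triangularity, the coordinate functions of the $\ket J$, $J\in\mathcal B$, form a basis of the dual of $\widehat H$. They are homogeneous for both weight and degree. Keeping the weights that occur in $P^\vee$ proves Part 2.

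It also follows that the graded character of $\widehat H$ is the generating function of $\mathcal B$. A positive $N$-bounded configuration is determined by the word of residues of $p_1,\ldots,p_n$ modulo $N$. Let $0\le c\le N-2$ and $c\ne n-1$. Then $E_{c+1,c}\ket{K_\eta}=0$ for all $\eta$, so $\mathcal B$ is stable under both crystal operators of color $c$. These operators preserve the degree. The negative beads are matched with each other, so on the words they are the ordinary crystal operators of $GL(E)\times GL(E)$.

The irreducible summands of $\widehat H$ are therefore counted by the highest weight words in $\mathcal B$. These are the words in which every prefix has at least as many letters $c$ as letters $c+1$, for all such $c$. The words with this property and weight $(\alpha',\beta')$ are exactly the words of the standard bitableaux of shape $(\alpha,\beta)$. Part 1 follows by Schur--Weyl duality.
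\end{proof}

\begin{example}
For $\lambda=(4,1,1)$, eight of the twenty standard bitableaux have admissible type.
\begin{center}
\begin{tabular}{c|c|c|c}
{\bf Shape}&{\bf Beads}&{\bf Degree}&{\bf Dimension}\\ \hline
$((3),\emptyset)$&$0,1,2$&0&1\\
$((2),(1))$&$0,1,3$&1&3\\
$((2,1),\emptyset)$&$0,1,6$&2&2\\
$((1),(2))$&$0,3,4$&2&3\\
$(\emptyset,(3))$&$3,4,5$&3&1\\
$((1,1),(1))$&$0,3,6$&3&3\\
$((2),(1))$&$0,3,7$&3&3\\
$((1),(1,1))$&$0,3,9$&4&3
\end{tabular}
\end{center}
All these configurations are cores except $0,3,7$, whose roof is $0,3,9$. The Hilbert series is $1+3q+5q^2+7q^3+3q^4$, in agreement with Example~\ref{e:run2}. The socle has one summand in degree $3$ and one in degree $4$.
\end{example}

\subsection{Remarks on related work}

For $GL_n$ the inverse system is generated by a single Specht module, by Bergeron and Garsia \cite{BG}. The two parts of Theorem~\ref{t:main} are analogues of Lascoux's formula by catabolism type \cite{L} and of the descent basis of Carlsson and Chou \cite{CC}. The connection between Kostka polynomials and level one Demazure modules is also known in type $A$; see Sanderson \cite{Sa}.

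Kato \cite{Kat} proved, confirming conjectures of Shoji and of Achar and Henderson, that $P/\operatorname{Ann}H_\xi$ is the cohomology ring of an exotic Springer fiber. Theorem~\ref{t:inverse} thus has a geometric reading. The scheme $\overline C_\lambda\cap\h$ is the union of the spectra of the cohomology rings of the exotic Springer fibers indexed by the maximal admissible bipartitions.

\section{A family of examples and a conjecture of Hoang}\label{s:families}

Fix $a\ge0$ and $b_1\ge\cdots\ge b_l\ge1$ with $a+\sum b_k=n$. Let $\bc\in\h$ have $a$ coordinates equal to $0$ and $b_k$ coordinates equal to $c_k$, where the $c_k^2$ are distinct and nonzero. For $k>l$ put $b_k=c_k=0$. Let $\gr I_\bc$ be the ideal of top degree forms of the polynomials vanishing on $W\bc$. Then $P/\gr I_\bc$ is the permutation representation on $W\bc$.

Define $\xi=(\alpha,\beta)$ by $\alpha_1=a$, $\alpha_{k+1}=\min(a,b_k)$ and $\beta_k=\max(b_k-a,0)$. With $s_k=b_k+b_{k+1}+\cdots$ we have
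\[
\nu_{2k-1}(\xi)=s_k,\qquad\nu_{2k}(\xi)=s_{k+1}+\min(a,b_k).
\]
The case $a=0$ of the next statement is in \cite{H}, and the first half of the proof follows the method of Garsia and Procesi \cite{GP}.

\begin{proposition}\label{p:orbit}
We have $(\gr I_\bc)^\perp=H_\xi$.
\end{proposition}

\begin{proof}
Put $f_{2k-1}(t)=t\prod_{j<k}(t^2-c_j^2)$. Put $f_{2k}(t)=\prod_{j\le k}(t^2-c_j^2)$ if $b_k>a$, and $f_{2k}(t)=tf_{2k-1}(t)$ otherwise. At each point of $W\bc$, exactly $\nu_i(\xi)$ coordinates are not roots of $f_i$. Their squares form a multiset $Y$ that does not depend on the point. Hence, for $U\ne\emptyset$ and $r+|U|>\nu_i(\xi)$, the coefficient of $z^r$ in
\[
\prod_{y\in Y}(1-zy)\prod_{j\in U}\frac{f_i(x_j)}{1-zy_j}
\]
vanishes on $W\bc$. Its top form is $x_U^ih_r(U)$. Since $\gr I_\bc$ also contains $\E$, it contains every $\Alt_i(2\nu_i(\xi))$. Theorem~\ref{t:inverse} and Lemma~\ref{l:dem} give $(\gr I_\bc)^\perp\subseteq H_\xi$.

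Conversely, let $\bt$ have shape $\xi$. Give the variables in column $j$ of $\alpha$ the value $0$ and the values $c_k$ with $b_k\ge j$. Give those in column $j$ of $\beta$ the values $c_k$ with $b_k\ge a+j$. This is a point of $W\bc$ at which $\Delta_\bt(x)\ne0$. Now $\Delta_\bt$ is the product of the positive roots of a reflection subgroup of $W$. If $\deg g\le\deg\Delta_\bt$, the antisymmetrization of $g$ over this subgroup is a fixed nonzero constant times $\langle g,\Delta_\bt\rangle\Delta_\bt(x)$. So $\langle g,\Delta_\bt\rangle=0$ whenever such a $g$ vanishes on $W\bc$. This shows that $\Delta_\bt\in(\gr I_\bc)^\perp$.
\end{proof}

Now let $G=O_m$. Put $m_0=m-2s_1$, which is $2a$ or $2a+1$, and assume $b_1\le m_0$. The class induced from the zero class of $\mathfrak{so}_{m_0}\times\prod\mathfrak{gl}_{b_k}$ is $C_\lambda$, where $\lambda$ has columns $m_0,b_1,b_1,\ldots,b_l,b_l$. The equality $\Il=\gr I_\bc$ is called \emph{weak flatness} in \cite{H,HKM}.

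\begin{theorem}[The case of induced orthogonal classes]\label{t:flat}
For these classes $\Il\subseteq\gr I_\bc$, with equality if and only if $b_1\le a+1$.
\end{theorem}

\begin{proof}
Here $d_{2k-1}=2s_k$ and $d_{2k}=s_k+s_{k+1}$. Since $\nu_{2k}\le\nu_{2k-1}$, a bipartition $\eta$ is admissible exactly when $\nu_{2k-1}(\eta)\le s_k$ for all $k$. In particular $\xi$ is admissible, which gives the inclusion. By Theorem~\ref{t:inverse}, Corollary~\ref{c:socle} and Proposition~\ref{p:orbit}, equality holds if and only if every admissible $\eta$ satisfies $\eta\le\xi$.

Let $b_1\le a+1$, and suppose that an admissible $\eta=(\gamma,\delta)$ has $\nu_{2k}(\eta)>\nu_{2k}(\xi)$. Then $b_1=\cdots=b_k=a+1$ and $\nu_{2k}(\eta)=\nu_{2k-1}(\eta)=s_k$. So $\gamma_{k+1}=\nu_{2k}(\eta)-\nu_{2k+1}(\eta)\ge a+1$, and
\[
a+(k-1)(a+1)=n-s_k\ge\gamma_1+\cdots+\gamma_k\ge k(a+1),
\]
which is impossible.

Let $b_1\ge a+2$, and let $\kappa$ be the partition with parts $a,b_1,\ldots,b_l$. Let $k$ be the last index with $\kappa_k\ge a+2$, and $j$ the first index with $\kappa_j=a$. Moving one cell from row $k$ to row $j$ gives a partition $\gamma$. We have $\kappa_1+\cdots+\kappa_i\ge a+b_1+\cdots+b_{i-1}=n-s_i$ for all $i$, and the inequality is strict for $i<j$. Hence $\eta=(\gamma,\emptyset)$ is admissible. But $\nu_{2k}(\eta)=s_{k+1}+a+1>\nu_{2k}(\xi)$.
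\end{proof}

\begin{remark}
Hoang \cite[Section 1.2]{H} conjectured this criterion, under a normality assumption that amounts to $b_1\le m_0$ outside the very even case, and proved it for $b_1\le2$. In type $D$ his statement also lists $l=1$ as sufficient. That alternative has to be confined to $a=0$. For instance, $a=2$ and $b=(4)$ give the class $(3^4)$ of $O_{12}$, which is not weakly flat, because $((3,3),\emptyset)$ is admissible.
\end{remark}

One classical case is left open by our method.

\begin{question}
Let $\lambda$ be very even, and let $C_\lambda^+$ be one of the two $SO_{2n}$-classes in $C_\lambda$. Which quotient of $R_\lambda$ is $\C[\overline{C_\lambda^+}\cap\h]$?
\end{question}

\end{document}
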